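\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PR}{\mathbb{P}^1(\mathbb{R})}
\newcommand{\PC}{\mathbb{P}^1(\mathbb{C})}
\newcommand{\SL}{SL(2,\mathbb{R})}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Openness of nonvanishing Lyapunov exponents]{A short proof that nonvanishing of Lyapunov exponents is open for fiber-bunched cocycles over a partially hyperbolic map}
\author{Claude}
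\date{Autonomous unpublished manuscript}

\keywords{Lyapunov exponents, partially hyperbolic systems, linear cocycles}
\subjclass[2020]{Primary: 37H15, 37A20; Secondary: 37D30}

\begin{abstract}
We give a short proof of a theorem of Backes, Poletti and S\'anchez: over a volume preserving, accessible, center-bunched partially hyperbolic diffeomorphism, having nonzero Lyapunov exponents is an open property of fiber-bunched H\"older $\SL$-cocycles. The proof follows a single orbit of the base and at most two points of the complex projective line.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an invertible map preserving a probability measure $\mu$ on a space $M$, and let $A\colon M\to\SL$ be measurable. Multiplying the values of $A$ along the orbits of $f$ produces a \emph{linear cocycle}: $A^0(x)=\mathrm{id}$ and, for $n>0$,
\[
A^n(x)=A(f^{n-1}(x))\cdots A(f(x))A(x),\qquad A^{-n}(x)=A^n(f^{-n}(x))^{-1}.
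\]
The exponential growth rates of these products are the \emph{Lyapunov exponents}. This note concerns the question of whether a small change of $A$ can turn nonzero exponents into zero ones.

Often it can. Bochi \cite{Boc} showed that, over an aperiodic ergodic base, every continuous cocycle that is not uniformly hyperbolic is a uniform limit of cocycles with zero exponents. Nonzero exponents can also be destroyed by H\"older perturbations over a shift (Bocker and Viana \cite{BV}) and by smooth perturbations over a rotation (Wang and You \cite{WY}). On the other hand, Backes, Brown and Butler \cite{BBB} proved that the exponents are continuous among \emph{fiber-bunched} cocycles over a hyperbolic base with local product structure. For a \emph{partially hyperbolic} base, Backes, Poletti and S\'anchez obtained the following result, whose terms are explained in Section \ref{s:statements}.

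\begin{theorem}[\cite{BPS}]
Over a volume preserving, accessible and center-bunched partially hyperbolic diffeomorphism, the fiber-bunched H\"older $\SL$-cocycles with nonzero Lyapunov exponents form an open set.
\end{theorem}

Their proof takes cocycles $A_k\to A$ with zero exponents and applies the invariance principle of Avila, Santamaria and Viana \cite{ASV} to each $A_k$. It then shows that the resulting conditional measures are equicontinuous and converge uniformly, and that the Oseledets directions of $A$ are continuous and holonomy invariant. It goes on to rule out conditional measures with boundedly many atoms, to classify the matrices near the identity that preserve an almost two-point measure, and to reduce the remaining case to constant cocycles.

We give a proof that starts from the same invariance principle and needs none of these later steps. Along one typical orbit, holonomies turn $A_k$ into a sequence of matrices that all preserve one measure on $\PR$. These matrices therefore permute a set of at most two points of $\PC$. Orbits in such a set depend continuously on the matrices, uniformly in time, and so growth rates pass to the limit. We take no limit of measures as $k\to\infty$, and we need no regularity of the Oseledets directions of $A$.

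Several of the ideas have precedents. The lemma on matrices preserving a measure is essentially Furstenberg's \cite{Fur}. Conjugation by holonomies to a fixed fiber is used in \cite[Section 3.3]{BPS} when all loop holonomies are trivial. Liang, Marin and Yang \cite{LMY} prove an analogous openness theorem for center exponents by comparing growth along nearby invariant real line fields. Kalinin and Sadovskaya \cite{KS} describe each individual cocycle with one exponent through invariant subbundles and conformal structures; our finite sets are an elementary counterpart of that description, which we do not use. The contribution of this note is the argument of Section \ref{s:proof}. Apart from Oseledets' theorem, it relies on three published results, stated in Section \ref{s:prelim}, all of which are also inputs of \cite{BPS}.

\section{Statements}\label{s:statements}

Let $f$ be a $C^r$ diffeomorphism, $r\ge2$, of a compact manifold $M$, and let $\mu$ be an ergodic invariant probability measure. Fix $\alpha>0$. We write $H^\alpha(M)$ for the set of $\alpha$-H\"older maps $M\to\SL$, with the topology of the norm
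\[
\norm{A}_\alpha=\sup_x\norm{A(x)}+\sup_{x\ne y}\frac{\norm{A(x)-A(y)}}{d(x,y)^\alpha}.
\]

\subsection{Lyapunov exponents}
For $A\in H^\alpha(M)$, the sequence $\frac1n\log\norm{A^n(x)}$ converges almost everywhere to a constant $\lambda(A)\ge0$. The Lyapunov exponents of $A$ are $\lambda(A)$ and $-\lambda(A)$. By Oseledets' theorem \cite{Ose}, there is a set $\mathcal R(A)$ of full measure such that, for $x\in\mathcal R(A)$ and every nonzero $v\in\R^2$,
\begin{equation}\label{e:oseledets}
\lim_{n\to+\infty}\frac1n\log\norm{A^n(x)v}\ \text{ exists and equals $\lambda(A)$ or $-\lambda(A)$.}
\end{equation}
The same is then true for every nonzero $v\in\C^2$, because $\norm{g(a+ib)}^2=\norm{ga}^2+\norm{gb}^2$ when the matrix $g$ and the vectors $a,b$ are real.

\subsection{Partial hyperbolicity}
The map $f$ is \emph{partially hyperbolic} if $TM=E^s\oplus E^c\oplus E^u$, with nonzero $Df$-invariant summands, and if for some Riemannian metric all unit vectors $v^s\in E^s_x$, $v^c\in E^c_x$, $v^u\in E^u_x$ satisfy
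\[
\norm{Df\,v^s}<\nu(x)<\gamma(x)<\norm{Df\,v^c}<\hat\gamma(x)^{-1}<\hat\nu(x)^{-1}<\norm{Df\,v^u}.
\]
Here $\nu,\hat\nu,\gamma,\hat\gamma$ are positive continuous functions and $\nu,\hat\nu<1$. It is \emph{center-bunched} if $\max\{\nu,\hat\nu\}<\gamma\hat\gamma$.

The bundles $E^s$ and $E^u$ are tangent to invariant foliations $\cW^s$ and $\cW^u$. An \emph{$su$-path} is a finite concatenation of paths, called its \emph{legs}, each contained in a leaf of one of these foliations. The map $f$ is \emph{accessible} if any two points are joined by an $su$-path.

\subsection{Fiber-bunched cocycles}
A cocycle $A\in H^\alpha(M)$ is \emph{fiber-bunched} if
\[
\norm{A(x)}\,\norm{A(x)^{-1}}\max\{\nu(x),\hat\nu(x)\}^\alpha<1\quad\text{for all }x\in M.
\]
These cocycles form an open subset $\mathcal B$ of $H^\alpha(M)$.

\subsection{Main result}
The precise statement is Theorem A of \cite{BPS}.

\begin{ltheorem}\label{t:A}
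Let $f$ be a $C^r$, $r\ge2$, volume preserving, partially hyperbolic, center-bunched and accessible diffeomorphism of a compact manifold $M$. Let $\mu$ be an ergodic invariant probability measure in the Lebesgue class. If $A\in H^\alpha(M)$ is fiber-bunched and $\lambda(A)>0$, then $A$ is not a limit in $H^\alpha(M)$ of cocycles with zero Lyapunov exponents.
\end{ltheorem}

\section{Preliminary results}\label{s:prelim}

From now on $f$ and $\mu$ satisfy the hypotheses of Theorem \ref{t:A}.

\subsection{Accessibility and holonomies}
A \emph{$(K,L)$-path} is an $su$-path with at most $K$ legs, each of length at most $L$.

\begin{lemma}[{\cite[Lemma 4.5]{Wil}}]\label{l:paths}
For some $K$ and $L$, any two points of $M$ are the endpoints of a $(K,L)$-path.
\end{lemma}

We fix such $K$ and $L$. For $*\in\{s,u\}$, let $\cW^*_L\subset M\times M$ be the compact set of pairs of points that lie in the same leaf of $\cW^*$, at leaf distance at most $L$.

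\begin{proposition}[{\cite[Proposition 3.2 and Remark 3.4]{ASV}}]\label{p:holonomies}
For $B\in\mathcal B$, the limits
\[
H^{s,B}_{xy}=\lim_{n\to+\infty}B^n(y)^{-1}B^n(x),\qquad
H^{u,B}_{xy}=\lim_{n\to-\infty}B^n(y)^{-1}B^n(x)
\]
exist for $y\in\cW^s(x)$ and for $y\in\cW^u(x)$, respectively. The map $(x,y,B)\mapsto H^{*,B}_{xy}\in\SL$ is continuous on $\cW^*_L\times\mathcal B$.
\end{proposition}

The \emph{holonomy} $H^B_\zeta$ of an $su$-path $\zeta$ is the composition of the matrices $H^{*,B}_{xy}$ along its successive legs.

\begin{corollary}\label{c:uniform}
If $A_k\to A$ in $\mathcal B$, then $H^{A_k}_\zeta\to H^A_\zeta$ uniformly over all $(K,L)$-paths $\zeta$, and these matrices are bounded independently of $k$ and $\zeta$. The same holds for their inverses.
\end{corollary}

\begin{proof}
The map of Proposition \ref{p:holonomies} is bounded and uniformly continuous on the compact set $\cW^*_L\times\{A,A_1,A_2,\dots\}$, and each holonomy is a product of at most $K$ of its values. Inversion in $\SL$ only permutes entries and changes signs.
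\end{proof}

\subsection{Disintegrations and $su$-invariance}
A cocycle $B$ acts on $M\times\PR$ by $F_B(x,z)=(f(x),B(x)z)$. The next statement is the invariance principle for this action. (The exponents of $F_B$ along the fibers, which are assumed to vanish in \cite{ASV}, are at most $2\lambda(B)$ in absolute value.)

\begin{theorem}[{\cite[Theorem C]{ASV}}]\label{t:invariance}
Let $B\in\mathcal B$ have $\lambda(B)=0$. Every $F_B$-invariant probability measure that projects to $\mu$ has a weak$^*$ continuous disintegration $\{m_x\}_{x\in M}$ such that $(H^B_\zeta)_*m_x=m_y$ for all $x,y\in M$ and every $su$-path $\zeta$ from $x$ to $y$.
\end{theorem}

An invariant measure projecting to $\mu$ always exists: take an accumulation point of the Ces\`aro averages of $(F_B^j)_*(\mu\times\mathrm{Leb})$. Its invariance means that
\begin{equation}\label{e:invariance}
B(x)_*m_x=m_{f(x)}
\end{equation}
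for almost every $x$. For the disintegration in Theorem \ref{t:invariance}, this holds for every $x$, since both sides are continuous and $\mu$ has full support.

\subsection{$\SL$ matrices and invariant measures on $\PR$}
We view $\PR$ as a subset of $\PC$, on which $\SL$ also acts. The following form of Furstenberg's lemma is classical.

\begin{lemma}\label{l:furstenberg}
For every probability measure $\eta$ on $\PR$ there is a set $S\subset\PC$ with one or two elements that is invariant under the group $G=\{g\in\SL:g_*\eta=\eta\}$.
\end{lemma}

\begin{proof}
The group $G$ is closed. If it is compact, averaging gives a $G$-invariant positive definite quadratic form on $\R^2$. Let $S$ consist of the two complex lines on which this form vanishes.

Otherwise, choose $g_j\in G$ with $\norm{g_j}\to\infty$. Along a subsequence, $g_j/\norm{g_j}$ converges to a matrix of rank one, with kernel $\ell$ and image $p$, and $g_j\ell$ converges to some $q\in\PR$. Then $g_jz\to p$ for every $z\ne\ell$. By dominated convergence,
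\[
\eta=(g_j)_*\eta\longrightarrow(1-t)\delta_p+t\delta_q,\qquad t=\eta(\{\ell\}).
\]
Let $S$ be the support of $\eta$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

Let $A\in\mathcal B$, and let $A_k\to A$ with $\lambda(A_k)=0$ for all $k\in\N$. We must show that $\lambda(A)=0$. Since $\mathcal B$ is open, we may assume that it contains every $A_k$. Write $A_\infty=A$; unless we say otherwise, $k$ ranges over $\N\cup\{\infty\}$.

\subsection{Reduction to a single fiber}
Fix a point $x$ in the full measure set $\bigcap_k\mathcal R(A_k)$. For each $n\ge0$, choose a $(K,L)$-path $\zeta_n$ from $x$ to $f^n(x)$, with $\zeta_0$ the constant path. Put
\[
g_{k,n}=\big(H^{A_k}_{\zeta_{n+1}}\big)^{-1}A_k(f^n(x))\,H^{A_k}_{\zeta_n},
\qquad
P_{k,n}=g_{k,n-1}\cdots g_{k,0}=\big(H^{A_k}_{\zeta_n}\big)^{-1}A_k^n(x).
\]
These matrices have three properties.
\begin{enumerate}
\item[(a)] All the $g_{k,n}$ lie in a compact set $\mathcal C\subset\SL$, and $g_{k,n}\to g_{\infty,n}$ as $k\to\infty$, uniformly in $n$. This follows from Corollary \ref{c:uniform}.
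\item[(b)] For every nonzero $v\in\C^2$, the sequence $\frac1n\log\norm{P_{k,n}v}$ converges to $\lambda(A_k)$ or to $-\lambda(A_k)$. This follows from \eqref{e:oseledets}, since the holonomies and their inverses are bounded.
\item[(c)] For each $k\in\N$, the matrices $g_{k,0},g_{k,1},\dots$ preserve a common probability measure on $\PR$. Indeed, let $\{m^k_y\}$ be given by Theorem \ref{t:invariance} for $A_k$. By that theorem and \eqref{e:invariance}, the three factors of $g_{k,n}$ send $m^k_x$ successively to $m^k_{f^n(x)}$, to $m^k_{f^{n+1}(x)}$, and back to $m^k_x$.
\end{enumerate}

\subsection{Convergence of orbits}
By (c) and Lemma \ref{l:furstenberg}, for each $k\in\N$ there are points $p_k,q_k\in\PC$, possibly equal, such that every $g_{k,n}$ permutes the set $\{p_k,q_k\}$. Pass to a subsequence along which $p_k\to p_\infty$ and $q_k\to q_\infty$. By (a), every $g_{\infty,n}$ permutes $\{p_\infty,q_\infty\}$. Consider the orbits
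\[
z_{k,n}=P_{k,n}\,p_k\in\{p_k,q_k\}.
\]

\begin{lemma}\label{l:orbits}
As $k\to\infty$, we have $z_{k,n}\to z_{\infty,n}$ uniformly in $n$.
\end{lemma}

\begin{proof}
If $p_\infty=q_\infty$, then $z_{\infty,n}=p_\infty$ for all $n$, and both $p_k$ and $q_k$ converge to this point.

Suppose that $p_\infty\ne q_\infty$. By (a), the distance between $g_{k,n}p_k$ and $g_{\infty,n}p_\infty$ tends to zero uniformly in $n$, whereas $\dist(p_k,q_\infty)$ and $\dist(q_k,p_\infty)$ have a positive limit. So, for all large $k$ and all $n$, the matrix $g_{k,n}$ exchanges the distinct points $p_k$ and $q_k$ exactly when $g_{\infty,n}$ exchanges $p_\infty$ and $q_\infty$. By induction on $n$, the pair $(z_{k,n},z_{\infty,n})$ is then always $(p_k,p_\infty)$ or $(q_k,q_\infty)$.
\end{proof}

\subsection{Conclusion of the proof}
The function $\Phi(g,[v])=\log(\norm{gv}/\norm{v})$ is uniformly continuous on $\mathcal C\times\PC$. Hence, by (a) and Lemma \ref{l:orbits},
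\[
\varepsilon_k:=\sup_{n\ge0}\big|\Phi(g_{k,n},z_{k,n})-\Phi(g_{\infty,n},z_{\infty,n})\big|\longrightarrow0\quad\text{as }k\to\infty.
\]
If $v_k$ is a unit vector in the line $p_k$, then $\log\norm{P_{k,n}v_k}=\sum_{j=0}^{n-1}\Phi(g_{k,j},z_{k,j})$. Therefore
\[
\Big|\frac1n\log\norm{P_{k,n}v_k}-\frac1n\log\norm{P_{\infty,n}v_\infty}\Big|\le\varepsilon_k\qquad\text{for all }n\ge1.
\]
Let $n\to\infty$. By (b), the two terms converge to $\pm\lambda(A_k)$ and $\pm\lambda(A)$, so, whatever the signs,
\[
|\lambda(A_k)-\lambda(A)|\le\varepsilon_k.
\]
Since $\lambda(A_k)=0$ and $\varepsilon_k\to0$, we get $\lambda(A)=0$. This proves Theorem \ref{t:A}. \qed

\begin{remark}
The proof applies unchanged to cocycles of determinant $\pm1$. Dividing by $|\det|^{1/2}$ preserves fiber bunching, H\"older convergence and the difference between the two exponents. So we also obtain the variant noted in \cite{BPS}: fiber-bunched $GL(2,\R)$-cocycles with two distinct exponents form an open set.
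\end{remark}

\section{An example}

Accessibility cannot be removed from Theorem \ref{t:A}, by \cite[Theorem B]{BPS}. In our proof it gives both the common measure in (c) and the uniformity in (a). The familiar device of exchanging two invariant directions, which underlies the examples of \cite{Boc,BV}, shows that this uniformity is needed.

Let $D=\operatorname{diag}(2,1/2)$ and let $R$ be the rotation by $\pi/2$. Put $g_{k,n}=RD$ if $k$ divides $n+1$, and $g_{k,n}=D$ otherwise. All these matrices preserve the uniform measure on the two coordinate axes, and $g_{k,n}\to D$ for each fixed $n$. Since $(RD^k)^2=-\mathrm{id}$, the products $P_{k,n}$ are bounded in $n$ for each $k\in\N$. The limit products $D^n$, however, grow at the rate $\log2$.

\begin{thebibliography}{99}

\bibitem{ASV}
A.~Avila, J.~Santamaria and M.~Viana, \emph{Holonomy invariance: rough regularity and applications to Lyapunov exponents}, Ast\'erisque \textbf{358} (2013), 13--74.

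\bibitem{BBB}
L.~Backes, A.~Brown and C.~Butler, \emph{Continuity of Lyapunov exponents for cocycles with invariant holonomies}, J. Mod. Dyn. \textbf{12} (2018), 223--260.

\bibitem{BPS}
L.~Backes, M.~Poletti and A.~S\'anchez, \emph{The set of fiber-bunched cocycles with nonvanishing Lyapunov exponents over a partially hyperbolic map is open}, arXiv:1706.08505.

\bibitem{Boc}
J.~Bochi, \emph{Genericity of zero Lyapunov exponents}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 1667--1696.

\bibitem{BV}
C.~Bocker-Neto and M.~Viana, \emph{Continuity of Lyapunov exponents for random two-dimensional matrices}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1413--1442.

\bibitem{Fur}
H.~Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem{KS}
B.~Kalinin and V.~Sadovskaya, \emph{Cocycles with one exponent over partially hyperbolic systems}, Geom. Dedicata \textbf{167} (2013), 167--188.

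\bibitem{LMY}
C.~Liang, K.~Marin and J.~Yang, \emph{Lyapunov exponents of partially hyperbolic volume-preserving maps with 2-dimensional center bundle}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 1687--1706.

\bibitem{Ose}
V.~I. Oseledets, \emph{A multiplicative ergodic theorem. Lyapunov characteristic numbers for dynamical systems}, Trans. Moscow Math. Soc. \textbf{19} (1968), 197--231.

\bibitem{WY}
Y.~Wang and J.~You, \emph{Quasi-periodic Schr\"odinger cocycles with positive Lyapunov exponent are not open in the smooth topology}, preprint, 2015.

\bibitem{Wil}
A.~Wilkinson, \emph{The cohomological equation for partially hyperbolic diffeomorphisms}, Ast\'erisque \textbf{358} (2013), 75--165.

\end{thebibliography}

\end{document}
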